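\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}

\title[A Two-Point Proof of Hessian Estimates]{A Two-Point Proof of Hessian Estimates for the Sigma-2 Equation with Variable Right-Hand Side Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the interior Hessian estimate for $\sigma_2(D^2u)=f(x,u,Du)$, which Fan established in dimension 4 for positive $C^{1,1}$ right-hand sides. The proof applies the maximum principle once, to the first-order Taylor remainder of $u$. It works in every dimension, uses only a Lipschitz bound and a positive lower bound for $f$, and gives an explicit constant.
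\end{abstract}

\maketitle

\section{Introduction}

The $\sigma_k$-Hessian equations prescribe an elementary symmetric function
\[ \sigma_k(D^2u)=\sum_{i_1<\cdots<i_k}\lambda_{i_1}\cdots\lambda_{i_k} \]
of the eigenvalues of the Hessian. They range from the Poisson equation, $k=1$, to the Monge-Amp\`ere equation, $k=n$. Purely interior Hessian estimates are classical when $k=1$, and are due to Heinz \cite{Heinz} when $k=n=2$. They fail whenever $k\ge3$, by the examples of Pogorelov \cite{Pogorelov} and Urbas \cite{Urbas}. For a long time the remaining case was undecided.

\begin{problem}
Suppose that $\sigma_2(D^2u)$ is prescribed and positive in $B_1\subset\bb{R}^n$. Does the $C^1$ norm of $u$ control $D^2u(0)$?
\end{problem}

The answer is now known to be yes. For a constant right-hand side, this was shown by Warren-Yuan \cite{WY} for $n=3$, by Shankar-Yuan \cite{SY} for $n=4$, and by Li-Wu \cite{LW} for all $n$. For the equation
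\begin{equation}\label{eq: sigma2}
\sigma_2(D^2u)=f(x,u,Du)
\end{equation}
with positive $C^{1,1}$ right-hand side, it was shown by Qiu \cite{Qiu} for $n=3$ and by Fan \cite{Fan} for $n=4$. Hung-Liu-Trudinger \cite{HLT} then treated all dimensions, with $f$ Lipschitz in $(u,Du)$ and only Dini continuous in $x$.

This article gives a simpler proof of Fan's theorem, in the following stronger form.

\begin{theorem}\label{THM: main}
Let $n\ge2$, and let $f$ be a function on $B_1\times\bb{R}\times\bb{R}^n$ with
\[ f\ge f_0>0,\qquad |f(x,z,p)-f(x',z',p')|\le L\bigl(|x-x'|+|z-z'|+|p-p'|\bigr). \]
If $u\in C^3(B_1)$ solves \eqref{eq: sigma2} in $B_1\subset\bb{R}^n$ and $\Delta u>0$, then
\[ |D^2u(0)|\le \exp\Bigl(C\bigl(1+\|Du\|_{L^\infty(B_1)}\bigr)^2\Bigr), \]
where $C$ depends only on $n$, $L$ and $f_0$.
\end{theorem}

Since $\|f\|_{C^{1,1}}$ controls $L$, and we may take $f_0=\|1/f\|_{L^\infty}^{-1}$, the case $n=4$ contains the main theorem of \cite{Fan}. The case $n\ge5$ contains the higher-dimensional theorem of that paper, without its dynamic semi-convexity hypothesis. An explicit estimate of this kind also follows from \cite{HLT}, so the contribution here is the proof.

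We recall how the earlier proofs proceed. In dimension three, \cite{WY,Qiu} combine a Jacobi inequality with integral estimates on the gradient graph. In dimension four, \cite{SY,Fan} derive a doubling inequality from an almost Jacobi inequality. A compactness argument then finishes the proof, by way of an Alexandrov type theorem and a small perturbation theorem in the style of Savin \cite{Savin}.

In general dimensions, Li-Wu \cite{LW} solve an auxiliary Dirichlet problem, prove that its solution stays a definite distance above $u$, and apply the Pogorelov estimate of Chou-Wang \cite{CW}. Chen-Zhou-Zhu \cite{CZZ} extended this method to H\"older right-hand sides $f(x)$.

The closest work to ours is \cite{HLT}. There, a weighted second difference of $u$ at three collinear points is compared with a concave profile plus a quadratic localization term. The line through a maximizing triple has no known relation to the eigenvectors of $D^2u$. The proof therefore needs a directional matrix inequality, a lower bound for the linearized coefficient along that line, a reflected variation of the triple, and G\r{a}rding's inequality. Lu-Yan \cite{LY} shortened the variational computation when adapting it to Hessian quotient equations. Their version still rests on the reflected variation and on a matrix estimate in an arbitrary direction. The introduction of \cite{HLT} also reports an earlier two-point argument by the same authors for $C^1$ right-hand sides, in which the linearized equation yields a modulus of continuity for $Du$. We know that argument only from this description.

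We work with two unconstrained points and the function
\begin{equation}\label{eq: Z}
Z(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)-\int_0^{r}\omega(t)\,\mathrm{d}t-Mr|y|^2,\qquad r=|y-x|,
\end{equation}
where $\omega$ is concave and $M$ is a constant. The simplification comes from one observation. Because the localization term depends on $x$ only through $r$, the equation $D_xZ=0$ says that \emph{$y-x$ is an exact eigenvector of $D^2u(x)$, with an explicit eigenvalue}. After that, we need only second derivative tests along coordinate axes and one inequality for vectors in $\bb{R}^n$, proved by expanding a square. No reflection, matrix inequality or result from the literature is used. We do differentiate the equation once, so the argument does not reach the Dini data of \cite{HLT}.

Several ingredients have precedents. Concave profiles in a doubling of variables go back to Ishii-Lions \cite{IL}. The quadratic localization, and the gap between $\omega(r)/r$ and $\omega'(r)$ as the source of positivity, are in \cite{HLT}. Indeed, apart from the form of the profile and the placing of the localization, \eqref{eq: Z} is a rescaled limit of their function as two of the three points merge. The device of raising one diagonal entry of a Hessian and measuring the gain is in \cite{LY}. Comparing a second point with the tangent plane at the first is the idea behind the non-collapsing estimates of Andrews \cite{Andrews} and Andrews-Langford-McCoy \cite{ALM}. For fixed $y$, the Taylor remainder is the radial derivative term in the test functions of Guan-Qiu \cite{GQ} and Li-Wu \cite{LW}.

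Section \ref{Section: Two-Point} shows that $\omega$ must satisfy a differential inequality at a maximum of $Z$. Section \ref{Section: Proof} chooses a profile that violates this inequality and deduces Theorem \ref{THM: main}.

\section{Two-Point Inequality}\label{Section: Two-Point}

Let $u$ and $f$ be as in Theorem \ref{THM: main}. We may assume that $Du$ is bounded, and we set
\[ K=1+\|Du\|_{L^\infty(B_1)},\qquad M=16K. \]
The function $g=\sigma_2(D^2u)=f(\cdot,u,Du)$ is $C^1$, and satisfies
\begin{equation}\label{eq: g}
g\ge f_0,\qquad |g(x')-g(x)|\le L\bigl(K|x'-x|+|Du(x')-Du(x)|\bigr).
\end{equation}
The letter $C$ stands for positive constants that depend only on $n$, $L$ and $f_0$. In particular, they are independent of $K$ and $\omega$.

\subsection{Preliminaries}
The eigenvalues of $D^2u$ lie in the cone
\[ \Gamma_2=\{\lambda\in\bb{R}^n:\sigma_1(\lambda)>0,\ \sigma_2(\lambda)>0\}. \]
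We never assume that they are ordered. For $\lambda\in\Gamma_2$, the identity $\sigma_1^2=|\lambda|^2+2\sigma_2$ gives $\sigma_1>|\lambda|$. Hence the derivatives $F_i=\partial\sigma_2/\partial\lambda_i$ satisfy
\begin{equation}\label{eq: F}
F_i=\sigma_1(\lambda)-\lambda_i>0,\qquad \sum_iF_i=(n-1)\sigma_1(\lambda),\qquad \sum_iF_i\lambda_i=2\sigma_2(\lambda).
\end{equation}

The next lemma is a form of the familiar concavity of $\sigma_2/\sigma_1$.

\begin{lemma}\label{LEMMA: algebra}
Let $\lambda,\mu\in\Gamma_2$ with $\lambda_1>0$. Put $F_i=\sigma_1(\lambda)-\lambda_i$ and $\beta=\mu_2+\cdots+\mu_n$. Then $\beta>0$, and
\[ \sigma_2(\mu)-\sigma_2(\lambda)+(\lambda_1-\mu_1)\beta\le\frac{\lambda_1+\beta}{\sigma_1(\lambda)}\sum_{i\ge2}F_i(\mu_i-\lambda_i). \]
\end{lemma}

\begin{proof}
That $\beta>0$ is \eqref{eq: F} applied to $\mu$. Let $\nu=(\lambda_1,\mu_2,\dots,\mu_n)$ and $t=(\lambda_1+\beta)/\sigma_1(\lambda)$. The entries of $\nu-t\lambda$ sum to zero, so $\sigma_2(\nu-t\lambda)=-\frac12|\nu-t\lambda|^2\le0$. Expanding $\sigma_2(\nu-t\lambda)$ and using \eqref{eq: F}, we get
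\[ \sigma_2(\nu)\le t\sum_iF_i\nu_i-t^2\sigma_2(\lambda)=t\sum_{i\ge2}F_i(\mu_i-\lambda_i)+(2t-t^2)\sigma_2(\lambda). \]
The lemma follows, because $2t-t^2\le1$ and $\sigma_2(\nu)=\sigma_2(\mu)+(\lambda_1-\mu_1)\beta$.
\end{proof}

\subsection{Two-Point Inequality}

\begin{proposition}\label{PROP: two-point}
Let $\omega\in C^1([0,\infty))$ be concave with $\omega(0)=0$. Suppose that the function $Z$ in \eqref{eq: Z} has a local maximum at $(x,y)\in B_1\times B_1$, and that $r=|y-x|>0$ and $\omega'(r)\ge M$. Then
\begin{equation}\label{eq: two-point}
\frac{1}{\omega'(r)}-\frac{r}{\omega(r)}\le C_0Kr,
\end{equation}
where $C_0>0$ depends only on $n$, $L$ and $f_0$.
\end{proposition}

\begin{proof}
We write $\omega$ and $\omega'$ for their values at $r$.

\emph{Step 1. First derivatives.} The equation $D_xZ=0$ reads
\[ D^2u(x)(y-x)=\frac{\omega+M|y|^2}{r}\,(y-x). \]
We may therefore rotate the coordinates so that $y-x=re_1$ and $D^2u(x)=\mathrm{diag}\{\lambda_1,\dots,\lambda_n\}$. By the concavity of $\omega$,
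\begin{equation}\label{eq: lambda1}
\lambda_1=\frac{\omega+M|y|^2}{r}\ge\frac{\omega}{r}\ge\omega'\ge M.
\end{equation}
The equation $D_yZ=0$ now reads $Du(y)-Du(x)=r(\lambda_1e_1+2My)$. We apply \eqref{eq: g} with $x'=y$, and then with $x'=x+te_1$ and $t\to0$. As $K\le M\le\lambda_1$, this gives
\begin{equation}\label{eq: est on g}
|g(y)-g(x)|\le4Lr\lambda_1,\qquad |g_1(x)|\le L(K+\lambda_1)\le2L\lambda_1.
\end{equation}

\emph{Step 2. Second derivatives.} Let $\mu_i=u_{ii}(y)$. Each of the functions
\[ Z(x,y+te_1),\qquad Z(x+te_1,y),\qquad Z(x+te_i,y+te_i)\quad(i\ge2) \]
has a local maximum at $t=0$. Along these paths the distance between the two points is $r+t$, $r-t$ and $r$, respectively. The second derivative test gives, in the same order,
\begin{align}
\mu_1&\le\omega'+4My_1+2Mr,\label{eq: move y}\\
ru_{111}(x)&\ge\lambda_1-\omega'\ge0,\label{eq: move x}\\
ru_{1ii}(x)&\ge\mu_i-\lambda_i-2Mr\qquad(i\ge2).\label{eq: move both}
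\end{align}

\emph{Step 3. Use of the equation.} Since $D^2u(x)$ is diagonal, differentiating $\sigma_2(D^2u)=g$ once gives $\sum_iF_iu_{1ii}(x)=g_1(x)$. Multiply \eqref{eq: move x} by $F_1$ and \eqref{eq: move both} by $F_i$, and add. Using \eqref{eq: F}, \eqref{eq: est on g} and $\lambda_1<\sigma_1(\lambda)$, we find
\[ \sum_{i\ge2}F_i(\mu_i-\lambda_i)\le rg_1(x)+2Mr\sum_{i\ge2}F_i\le(2L+2nM)\,r\,\sigma_1(\lambda). \]
The vector $\mu$ lies in $\Gamma_2$, because $\sigma_1(\mu)=\Delta u(y)>0$ and
\[ \sigma_2(\mu)=g(y)+\sum_{i<j}u_{ij}(y)^2\ge g(y). \]
Moreover $\sigma_2(\lambda)-\sigma_2(\mu)\le g(x)-g(y)\le4Lr\lambda_1$ by \eqref{eq: est on g}. With $\beta=\mu_2+\cdots+\mu_n>0$, Lemma \ref{LEMMA: algebra} therefore yields
\begin{equation}\label{eq: gap}
\lambda_1-\mu_1\le(6L+2nM)\,r\Bigl(1+\frac{\lambda_1}{\beta}\Bigr).
\end{equation}

\emph{Step 4. Conclusion.} We use \eqref{eq: move y} twice. First, since $|y|<1$ and $r<2$, it gives $\mu_1\le\omega'+8M\le9\omega'$. Hence
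\[ f_0\le\sigma_2(\mu)=\mu_1\beta+\sigma_2(\mu_2,\dots,\mu_n)\le9\omega'\beta+\tfrac12\beta^2. \]
Thus either $\beta\ge1$ or $10\omega'\beta\ge f_0$. As $\omega'\ge1$, in both cases $1/\beta\le C\omega'$. Since also $\lambda_1\omega'\ge1$, \eqref{eq: gap} becomes
\[ \lambda_1-\mu_1\le CKr\lambda_1\omega'. \]
Second, we have $4M|y|\le M|y|^2/(2r)+8Mr$, while $M|y|^2/r\le\lambda_1-\omega'$ by \eqref{eq: lambda1}. So \eqref{eq: move y} gives $\mu_1\le\frac12(\lambda_1+\omega')+10Mr$, and therefore
\[ \tfrac12(\lambda_1-\omega')\le\lambda_1-\mu_1+10Mr\le CKr\lambda_1\omega'. \]
Dividing by $\lambda_1\omega'$ and using $1/\lambda_1\le r/\omega$, we obtain \eqref{eq: two-point}.
\end{proof}

\section{Proof of the Main Theorem}\label{Section: Proof}

\begin{proof}[Proof of Theorem \ref{THM: main}]
\emph{Step 1. Choice of the profile.} With $C_0$ from Proposition \ref{PROP: two-point}, put
\[ \kappa=2C_0K,\qquad \Lambda=Me^{8\kappa K}, \]
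and define $\omega(r)\ge0$ for $r\ge0$ by
\[ \omega e^{\kappa\omega}=\Lambda r. \]
As the inverse of a smooth convex function with positive derivative, $\omega$ is smooth, increasing and concave. Also $\omega(0)=0$ and $\omega'(0)=\Lambda$. For $r>0$, differentiation gives
\begin{equation}\label{eq: ODE}
\frac1{\omega'}=\frac{(1+\kappa\omega)e^{\kappa\omega}}{\Lambda}=\frac r\omega+\kappa r.
\end{equation}
In particular $\omega'\ge\Lambda e^{-2\kappa\omega}$, so $\omega'\ge M$ wherever $\omega\le4K$.

\emph{Step 2. The function $Z$ is nonpositive.} Suppose that the maximum of $Z$ over $\overline B_{3/4}\times\overline B_{3/4}$ is positive, and let it be attained at $(x,y)$. Then $r=|y-x|>0$, since $Z$ vanishes on the diagonal. The Taylor remainder is at most $2Kr$, and $\int_0^r\omega\ge\frac12r\omega(r)$ by concavity. Hence
\[ 0<Z(x,y)\le r\bigl(2K-\tfrac12\omega(r)-M|y|^2\bigr). \]
It follows that $|y|<1/2$ and $\omega(r)<4K$. By Step 1, $\omega'(r)\ge M$, and so $r\le\omega(r)/\omega'(r)<1/4$. Thus both points lie in the open ball $B_{3/4}$, and Proposition \ref{PROP: two-point} applies. Together with \eqref{eq: ODE}, it gives $\kappa\le C_0K$, contrary to the choice of $\kappa$.

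\emph{Step 3. The Hessian bound.} Let $e$ be a unit vector and $0<t<3/4$. From $Z(0,te)\le0$ and $\omega(s)\le\Lambda s$, we get
\[ u(te)-u(0)-t\,Du(0)\cdot e\le\tfrac12\Lambda t^2+Mt^3. \]
Letting $t\to0$ shows that $u_{ee}(0)\le\Lambda$. Since $|D^2u|<\Delta u$ and $K\ge1$, we conclude that
\[ |D^2u(0)|\le n\Lambda=16nK\exp(16C_0K^2)\le\exp(CK^2).\qedhere \]
\end{proof}

\end{document}
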